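# Storage–Bandwidth Tradeoff of One-Time Broadcast Encryption with Linear Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unconditionally secure one-time broadcast encryption in which any $b$ of $n$ users can be revoked and may collude. For every $n$, we construct schemes that store $\alpha$ key symbols per user and broadcast $1+\alpha^{-1/b}+\alpha^{-2/b}+\cdots+\alpha^{-1}$ symbols, both per message symbol. We prove that no scheme with linearly generated keys can go below $1-b/n$ times this bandwidth, whatever its encryption and decryption maps. This determines the optimal tradeoff for linear keys asymptotically whenever $b=o(n)$, and shows that the schemes of Blundo, Frota Mattos and Stinson are not optimal for many users. The construction combines MDS-coded keys with interference alignment. The converse rests on a Kruskal–Katona inequality for subspaces.

## I. Introduction

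Berkovits [1] and Fiat and Naor [2] introduced broadcast encryption to let a center address a changing audience over a public channel. Each of $n$ users receives a key in advance. Later a set of $b$ users is revoked, and the center broadcasts a ciphertext that every other user can decrypt. In the unconditionally secure one-time model [3], [4], the revoked users must learn nothing about the message even if they pool their keys. The costs are the key size $\alpha$ and the ciphertext size $\beta$, both normalized by the message size.

Two extreme points are well understood. The smallest bandwidth $\beta=1$ requires $\alpha=\binom{n-1}{b}$ [3], [5]. The smallest storage $\alpha=1$ is attained with $\beta=b+1$ by polynomial secret sharing [6]. Blundo, Frota Mattos and Stinson [4] gave a family of schemes trading one cost for the other. Further constructions appeared in [7], and combinations of the schemes of [4] were optimized in [8].

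Much less is known about converses between the extremes. The bounds of Luby and Staddon [9] concern combinatorial schemes, in which users hold subsets of a pool of keys. Sun [10] studied non-colluding eavesdroppers, a model that agrees with ours when $b=1$. He determined the tradeoff for two privileged users, and observed that the optimality of the known schemes is largely unknown for lack of converses. To our knowledge, the many-user tradeoff has remained open even for linear schemes with one revoked user.

Here we determine this tradeoff for every $b$ when the keys are linear functions of a uniform master secret. This class contains the schemes of [4], [6] and all schemes that hand out subsets of independent uniform keys over a field. Encryption and decryption are unrestricted. The optimal curve passes through the point of [6], and for every $\alpha>1$ it lies strictly below all combinations of that point with the many-user limit of [4].

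The construction assigns subsets of key symbols to users, as in [2], [11], but makes the symbols dependent through an MDS code. It then sums over the indices of the revoked users, a form of alignment used for node repair by Ye and Barg [12]. The converse averages over labelings of the users (compare the symmetry reductions in [10], [13]) to obtain a problem about subspaces of a single key. That problem is solved with a Harder–Narasimhan filtration [14], a Brascamp–Lieb type inequality [15], and a subspace version of the Lovász form of the Kruskal–Katona theorem, whose proof follows Keevash's induction for set systems [16].

Section II defines the problem and recalls the known inner bounds. Section III states the result. Achievability is proved in Section IV and the converse in Section V. Section VI lists what remains open.

## II. Problem Definition

### A. One-Time Broadcast Encryption

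Fix $1\le b<n$, and write $[n]=\{1,\dots,n\}$ and $X_T=(X_t)_{t\in T}$. Entropies are taken to the base $|\mathbb F|$, where $\mathbb F$ is a finite field chosen with the scheme.

**Definition 1.** An $(L,L_X,L_F)$ scheme consists of the following.

- A master secret $\Theta$, and keys $X_1,\dots,X_n\in\mathbb F^{L_X}$ that are functions of $\Theta$.
- For each publicly announced $B\subset[n]$ with $|B|=b$, a possibly randomized map producing a ciphertext $F_B\in\mathbb F^{L_F}$ from $\Theta$ and a message $M$. The message is uniform on $\mathbb F^L$ and independent of $\Theta$.

For every $B$ the scheme must satisfy

$$H(M\mid F_B,X_j)=0\quad\text{for all } j\notin B,\tag{1}$$

$$H(M\mid F_B,X_B)=L.\tag{2}$$

It has *linear keys* if $\Theta$ is uniform on a finite-dimensional $\mathbb F$-vector space and $X_j=\Lambda_j\Theta$ for linear maps $\Lambda_j$.

**Definition 2.** The region $\mathcal R_{n,b}$ is the closure of the set of pairs $(\alpha,\beta)$ for which some scheme with linear keys has $L_X\le\alpha L$ and $L_F\le\beta L$. We write $\beta^*_{n,b}(\alpha)=\min\{\beta:(\alpha,\beta)\in\mathcal R_{n,b}\}$.

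Conditions (1) and (2) force $\alpha\ge1$.

### B. Notation for a Single Key

Fix a user $j$ of a scheme with linear keys. The key $X_j$ is uniform on $V=\operatorname{im}\Lambda_j$, and $\dim V\le L_X$. For a subspace $U\subseteq V$, let $X_j/U$ denote the coset $X_j+U$. For $T\subseteq[n]\setminus\{j\}$, put

$$C_T=\Lambda_j\Big(\bigcap_{t\in T}\ker\Lambda_t\Big),\qquad C_\emptyset=V.$$

Given $X_T$, the key $X_j$ is uniform on a coset of $C_T$. Hence

$$X_j/C_T\ \text{ is a function of } X_T,\qquad H(X_j\mid X_T)=\dim C_T.\tag{3}$$

Also $C_{T'}\subseteq C_T$ whenever $T\subseteq T'$.

### C. Review of Known Inner Bounds

The schemes of [4] have an integer parameter $\ell$ and achieve

$$\alpha=\binom{n-1}{\ell-1}\Big/\binom{n-b-1}{\ell-1},\qquad \beta=\frac{n-b}{\ell}.$$

For fixed $b$, with $n\to\infty$ and $\ell/n\to1-x$, these points approach

$$(\alpha,\beta)=\Big(x^{-b},\ \frac1{1-x}\Big),\qquad 0<x<1.\tag{4}$$

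The point $(1,b+1)$ is achievable for every $n$ [6].

## III. Main Result

Define

$$\rho_b(\alpha)=\sum_{i=0}^{b}\alpha^{-i/b}.$$

**Theorem 1.** For all $1\le b<n$ and $\alpha\ge1$,

$$\Big(1-\frac bn\Big)\rho_b(\alpha)\ \le\ \beta^*_{n,b}(\alpha)\ \le\ \rho_b(\alpha).$$

In particular, $\beta^*_{n,b}(\alpha)/\rho_b(\alpha)\to1$ uniformly in $\alpha$ when $b/n\to0$. For fixed $b$, the limiting region as $n\to\infty$ is $\{(\alpha,\beta):\alpha\ge1,\ \beta\ge\rho_b(\alpha)\}$.

In the parametrization of (4), the boundary of the limiting region is

$$(\alpha,\beta)=\Big(x^{-b},\ \frac{1-x^{b+1}}{1-x}\Big).\tag{5}$$

This curve is strictly convex, starts at $(1,b+1)$, and lies strictly below (4). For $\alpha>1$ it therefore lies strictly below every convex combination of (4) and $(1,b+1)$.

For example, when $b=1$ the optimal tradeoff is $\alpha(\beta-1)=1$, so $\beta=3/2$ needs storage $2$, whereas (4) uses $3$. When $b=2$ and $\beta=2$, the optimal storage is $(3+\sqrt5)/2\approx2.62$, whereas (4) uses $4$.

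## IV. Achievability Proof

Since $\mathcal R_{n,b}$ is closed, it suffices to achieve (5) for $x=u/q$ with integers $1\le u<q$. Choose a field with $|\mathbb F|\ge q^n$ and a set $A\subset\mathbb Z_q$ of size $q-u$.

**Keys.** Let $D=q^n(1-x^{b+1})$, which is an integer because $n\ge b+1$. Fix a Reed–Solomon code of length $q^n$ and dimension $D$, with positions indexed by $p\in\mathbb Z_q^n$. For each $a\in\mathbb Z_q^n$, draw an independent uniform codeword $(Z_{a,p})_p$. User $j$ stores

$$Z_{a,p}\quad\text{for all }(a,p)\text{ with }p_j-a_j\in A.$$

Thus $L_X=q^{2n}(1-x)$.

We regard all symbols as linear forms in the master secret. In each codeword, any $b+1$ users together hold exactly $q^n(1-x^{b+1})=D$ positions. By the MDS property:

> (P) The distinct symbols held by any $b+1$ users are linearly independent.

**Aligned sums.** Fix $B$, and let $\mathcal X_B$ be the span of the symbols held by its members. Split $a=(a',a'')$, where $a''\in\mathbb Z_q^B$ collects the coordinates in $B$. Let $G$ be a $u^b\times q^b$ matrix, with columns indexed by $a''$, in which any $u^b$ columns are independent. Define

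$$Y_{a',r,p}=\sum_{a''}G_{r,a''}\,Z_{(a',a''),p},\qquad r\in[u^b],$$

and let $\mathcal Y$ be the span of these forms. For fixed $(a',r)$, the vector $(Y_{a',r,p})_p$ is again a codeword. Therefore

$$\dim\mathcal Y\le q^{n-b}u^bD=q^{2n}x^b(1-x^{b+1}).\tag{6}$$

A user $j\notin B$ can compute $Y_{a',r,p}$ whenever $p_j-a'_j\in A$, because this condition does not involve $a''$. The number of these forms is

$$L:=q^{n-b}\,u^b\,q^n(1-x)=q^{2n}x^b(1-x).\tag{7}$$

Let $\mathcal P_j\subseteq\mathcal Y$ be their span.

We claim that these $L$ forms are linearly independent modulo $\mathcal X_B$. Fix $(a',p)$ with $p_j-a'_j\in A$. The symbol $Z_{(a',a''),p}$ is held by no revoked user precisely when $p_t-a''_t\notin A$ for all $t\in B$. This happens for exactly $u^b$ values of $a''$. Modulo $\mathcal X_B$, the forms $(Y_{a',r,p})_r$ are obtained from these $u^b$ symbols by an invertible submatrix of $G$. Different pairs $(a',p)$ involve disjoint sets of symbols, all held by $j$ and by no member of $B$. The claim follows from (P). Thus

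$$\dim\mathcal P_j=L,\qquad \mathcal P_j\cap\mathcal X_B=0.\tag{8}$$

**Encryption.** There is a subspace $\mathcal D$ such that

$$\mathcal Y\cap\mathcal X_B\subseteq\mathcal D\subseteq\mathcal Y,\qquad \mathcal Y=\mathcal D\oplus\mathcal P_j\quad\text{for all }j\notin B.\tag{9}$$

To find it, start with $\mathcal D=\mathcal Y\cap\mathcal X_B$, which meets every $\mathcal P_j$ trivially by (8). While $\dim\mathcal D<\dim\mathcal Y-L$, the $n-b$ subspaces $\mathcal D+\mathcal P_j$ are proper. They cannot cover $\mathcal Y$, since $n-b<|\mathbb F|$. Adjoin to $\mathcal D$ a form outside all of them, and repeat.

Choose $\mathcal K$ with $\mathcal Y=\mathcal D\oplus\mathcal K$, and let $K\in\mathbb F^L$ be the values of a basis of $\mathcal K$. The ciphertext consists of the values of a basis of $\mathcal D$, together with $M+K$. Its length is $\dim\mathcal Y$.

By (9), each user $j\notin B$ obtains the values of all forms in $\mathcal Y$. It therefore obtains $K$ and $M$, which proves (1).

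For (2), suppose $\kappa=\delta+\xi$ with $\kappa\in\mathcal K$, $\delta\in\mathcal D$ and $\xi\in\mathcal X_B$. Then $\xi\in\mathcal Y\cap\mathcal X_B\subseteq\mathcal D$, so $\kappa\in\mathcal D$ and $\kappa=0$. Hence $K$ is uniform and independent of the pair formed by $X_B$ and the disclosed values. This proves (2).

Finally, (6) and (7) give $L_X/L=x^{-b}$ and $\dim\mathcal Y/L\le(1-x^{b+1})/(1-x)$. ∎

The rates do not depend on $n$. Revoked sets with fewer than $b$ members can thus be handled at no cost, by padding them with fictitious users.

## V. Converse Proof

Fix any $(L,L_X,L_F)$ scheme with linear keys. We will show that

$$L_F\ \ge\ \Big(1-\frac bn\Big)\sum_{i=0}^b L\Big(\frac{L}{L_X}\Big)^{i/b}.\tag{10}$$

This gives the lower bound of Theorem 1, because $\rho_b$ is continuous and decreasing.

A function $\varphi$ on subspaces is called *submodular* if $\varphi(U)+\varphi(U')\ge\varphi(U+U')+\varphi(U\cap U')$ for all $U,U'$.

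### A. Reduction to a Single Key

Fix $j$ and use the notation of Section II-B. For a revoked set $B\not\ni j$ and a subspace $U\subseteq V$, define

$$\varphi_B(U)=I(X_j;F_B,M\mid X_j/U).$$

**Lemma 1.** The function $\varphi_B$ has the following properties.

- (a) $\varphi_B(0)=0$, and $0\le\varphi_B(U')-\varphi_B(U)\le\dim U'-\dim U$ whenever $U\subseteq U'$.
- (b) $\varphi_B$ is submodular.
- (c) $\varphi_B(C_B)\ge L$.
- (d) $I(X_j;F_B,M\mid X_T)\ge\varphi_B(C_T)$ for every $T\subseteq[n]\setminus\{j\}$.

*Proof.* Write $X=X_j$ and $Y=(F_B,M)$.

For (a), the chain rule shows that the difference equals $I(X/U;Y\mid X/U')$. This is at most $H(X/U\mid X/U')=\dim U'-\dim U$.

For (b), write

$$\varphi_B(U)=\dim U-H(X\mid Y)+H(X/U\mid Y).$$

The pair $(X/U,X/U')$ is equivalent to $X/(U\cap U')$, and each of its entries determines $X/(U+U')$. So the last term is submodular in $U$, while $\dim$ is modular.

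For (c), use (1), (3) and (2) in turn:

$$\varphi_B(C_B)\ge I(X;M\mid F_B,X/C_B)=H(M\mid F_B,X/C_B)\ge H(M\mid F_B,X_B)=L.$$

For (d), by (3),

$$I(X;Y\mid X_T)=\dim C_T-H(X\mid Y,X_T)\ge\dim C_T-H(X\mid Y,X/C_T)=\varphi_B(C_T).\qquad∎$$

The main step is the following proposition, proved in Section V-C.

**Proposition 1.** Let $0\le i\le b$. Let $B$ and $T$ be independent, uniformly random subsets of $[n]\setminus\{j\}$ of sizes $b$ and $i$. Then

$$\mathbb E\,\varphi_B(C_T)\ge L\,(L/L_X)^{i/b}.$$

We first deduce (10) from it. Since $M$ is independent of the keys, for every $B$ and all distinct users $j_0,\dots,j_b$,

$$L_F\ge I(X_{[n]};F_B\mid M)=I(X_{[n]};F_B,M)\ge\sum_{i=0}^b I(X_{j_i};F_B,M\mid X_{j_0},\dots,X_{j_{i-1}}).$$

Average this inequality over a uniform $B$ and an independent uniform sequence of distinct users. For each $i$, we have $j_i\notin B$ with probability $1-b/n$. Conditioned on $j_i=j$ and $j\notin B$, the sets $B$ and $T=\{j_0,\dots,j_{i-1}\}$ are distributed as in Proposition 1. The terms with $j_i\in B$ are nonnegative. Lemma 1(d) and Proposition 1 now give (10).

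### B. Two Inequalities for Subspaces

In this subsection $W$ is a finite vector space. The first lemma is a form of Shearer's inequality. Its entropy version is the discrete Brascamp–Lieb inequality (see [15]).

**Lemma 2.** Let $C$ be a random subspace of $W$ such that

$$\mathbb E\dim\big((C+U)/U\big)\ge c\,\dim(W/U)\quad\text{for all }U\subseteq W.$$

Then $\mathbb E\,\varphi(C)\ge c\,\varphi(W)$ for every nonnegative submodular $\varphi$ with $\varphi(0)=0$.

*Proof.* We use induction on $\dim W$, the case $W=0$ being trivial. Let $U_0\ne0$ minimize $\varphi(U)/\dim U$, and let $\mu\ge0$ be the minimum. The function $\psi=\varphi-\mu\dim$ is nonnegative and submodular, and $\psi(U_0)=0$. Hence

$$\psi(C)\ge\psi(C+U_0)+\psi(C\cap U_0)\ge\psi(C+U_0).$$

The hypothesis passes to the image of $C$ in $W/U_0$, so induction gives $\mathbb E\,\psi(C+U_0)\ge c\,\psi(W)$. Adding $\mu\,\mathbb E\dim C\ge\mu c\dim W$ completes the proof. ∎

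Next let $(C_T)$ be any family of subspaces of $W$ indexed by the $r$-subsets of a finite set $J$. For $S\subseteq J$ with $|S|\ge r$, put

$$Q_S=\bigcap_{T\subseteq S,\ |T|=r}C_T.$$

For real $y\ge r-1$, call the family *$y$-bounded* if

$$\sum_T\dim(C_T\cap U)\le\binom yr\dim U\quad\text{for all }U\subseteq W.$$

When $\dim W=1$, the family is a hypergraph and the nonzero $Q_S$ are its cliques. The next lemma then reduces to Lovász's theorem, in the form proved in [16].

**Lemma 3.** If $y\ge r\ge1$ and $(C_T)$ is $y$-bounded, then

$$(r+1)\sum_{|S|=r+1}\dim Q_S\le(y-r)\sum_{|T|=r}\dim C_T.$$

*Proof.* We use induction on $r$. Below, $|S|=r+1$ and $|T|=r$. It suffices to prove, for each $v\in J$, that

$$r\sum_{S\ni v}\dim Q_S\le(y-r)\sum_{T\ni v}\dim C_T.\tag{11}$$

Summing (11) over $v$ and dividing by $r$ gives the lemma. For $r=1$, (11) is the boundedness condition at $U=C_{\{v\}}$.

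Let $r\ge2$, and choose a subspace $U$ that maximizes

$$\sum_{T\ni v}\dim(C_T\cap U)-\binom{y-1}{r-1}\dim U.\tag{12}$$

We bound the contributions of $W/U$ and of $U$ separately. Bars denote images in $W/U$.

For $U'\supseteq U$ we have $\dim(\bar C_T\cap\bar U')=\dim(C_T\cap U')-\dim(C_T\cap U)$. By the maximality of (12), the family $(\bar C_T)_{T\ni v}$ is therefore $(y-1)$-bounded, when indexed by the $(r-1)$-sets $T\setminus\{v\}$. Moreover, $\bar Q_S\subseteq\bar C_T$ whenever $v\in T\subset S$. The induction hypothesis gives

$$r\sum_{S\ni v}\dim\bar Q_S\le(y-r)\sum_{T\ni v}\dim\bar C_T.\tag{13}$$

Inside $U$, put $e=\sum_{T\ni v}\dim(C_T\cap U)$. The maximum of (12) is nonnegative, so $e\ge\binom{y-1}{r-1}\dim U$. Using $Q_S\subseteq C_{S\setminus\{v\}}$ and then $y$-boundedness,

$$\sum_{S\ni v}\dim(Q_S\cap U)\le\sum_{T\not\ni v}\dim(C_T\cap U)\le\binom yr\dim U-e\le\Big(\frac yr-1\Big)e.\tag{14}$$

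Adding $r$ times (14) to (13) gives (11). ∎

**Corollary 1.** Let $1\le i\le b\le|J|$ and $0\le c\le1$. Let $(C_T)$ be indexed by the $i$-subsets of $J$, and let $T$ and $B$ be uniform subsets of $J$ of sizes $i$ and $b$. If $\mathbb E\dim(C_T\cap U)\le c\dim U$ for all $U\subseteq W$, then

$$\mathbb E\dim Q_B\le c^{\,b/i}\dim W.$$

*Proof.* Put $N=|J|$. We may assume that some $C_T$ is nonzero. Taking $U=C_T$ shows that $c\binom Ni\ge1$. Thus $c\binom Ni=\binom yi$ for some real $y\in[i,N]$, and the family is $y$-bounded.

Suppose that $i\le r\le y$ and that $(Q_S)_{|S|=r}$ is $y$-bounded. For each $U$, apply Lemma 3 to $(Q_S\cap U)_{|S|=r}$. Since $(y-r)\binom yr=(r+1)\binom y{r+1}$, the family $(Q_S)_{|S|=r+1}$ is also $y$-bounded.

If $y<b$, we iterate until the index sets have size $\lfloor y\rfloor+1\le b$. There $\binom y{\lfloor y\rfloor+1}<1$, which forces all members of the family to vanish. Hence every $Q_B$ is zero.

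If $y\ge b$, we iterate up to size $b$ and obtain

$$\frac{\mathbb E\dim Q_B}{\dim W}\le\prod_{k=0}^{b-1}\frac{y-k}{N-k}\le\Big(\prod_{k=0}^{i-1}\frac{y-k}{N-k}\Big)^{b/i}=c^{\,b/i}.$$

The second inequality holds because the factors are positive and nonincreasing in $k$. ∎

### C. Proof of Proposition 1

For $i=0$, parts (a) and (c) of Lemma 1 give $\varphi_B(V)\ge L$. Assume $i\ge1$, and put $\varphi=\mathbb E_B\,\varphi_B$. Since $B$ and $T$ are independent, we must bound $\mathbb E_T\,\varphi(C_T)$ from below.

*A filtration of the key.* Let $V_0=0$. As long as $V_{k-1}\ne V$, choose $V_k\supsetneq V_{k-1}$ to maximize

$$c_k=\frac{\mathbb E\,[\dim(C_T\cap V_k)-\dim(C_T\cap V_{k-1})]}{\dim V_k-\dim V_{k-1}}.$$

The process ends with $V_m=V$. We have $1\ge c_1\ge\cdots\ge c_m\ge0$, since $c_{k+1}>c_k$ would make $V_{k+1}$ a better choice than $V_k$. Put $c_{m+1}=0$ and $W_k=V_k/V_{k-1}$.

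For a subspace $C\subseteq V$, let $C^{(k)}$ be the image of $C\cap V_k$ in $W_k$. If $V_{k-1}\subseteq U'\subseteq V_k$, then $C^{(k)}\cap(U'/V_{k-1})$ has dimension $\dim(C\cap U')-\dim(C\cap V_{k-1})$. The choice of $V_k$ therefore gives

$$\mathbb E\dim(C_T^{(k)}\cap U)\le c_k\dim U\quad\text{for all }U\subseteq W_k,\ \text{with equality at }U=W_k.\tag{15}$$

*A bound in terms of the filtration.* By submodularity, for every subspace $C$,

$$\varphi(C)=\sum_k\big[\varphi(C\cap V_k)-\varphi(C\cap V_{k-1})\big]\ge\sum_k\big[\varphi\big((C\cap V_k)+V_{k-1}\big)-\varphi(V_{k-1})\big].$$

The $k$-th term on the right is a function of $C^{(k)}$. By Lemma 1, this function is nonnegative, submodular, and zero at $0$. By (15), the random subspace $C_T^{(k)}$ satisfies the hypothesis of Lemma 2 with $c=c_k$. Hence

$$\mathbb E\,\varphi(C_T)\ge\sum_{k=1}^m c_k\big[\varphi(V_k)-\varphi(V_{k-1})\big]=\sum_{k=1}^m(c_k-c_{k+1})\,\varphi(V_k).\tag{16}$$

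*Using secrecy.* Parts (c) and (a) of Lemma 1 give, for $0\le k\le m$,

$$L\le\varphi_B(C_B+V_k)\le\varphi_B(V_k)+\sum_{l>k}\dim C_B^{(l)}.$$

Now $C_B^{(l)}\subseteq C_T^{(l)}$ for every $i$-subset $T$ of $B$. By (15) and Corollary 1, with $J=[n]\setminus\{j\}$,

$$\mathbb E\dim C_B^{(l)}\le w_l:=c_l^{\,b/i}\dim W_l.$$

Averaging over $B$, we obtain

$$\varphi(V_k)\ge g_k:=\max\Big\{0,\ L-\sum_{l>k}w_l\Big\}.\tag{17}$$

*Combining the bounds.* We have $g_m=L$, and $g_0=0$ because $\varphi(V_0)=0$. The increments $\lambda_k=g_k-g_{k-1}$ thus satisfy $0\le\lambda_k\le w_k$ and $\sum_k\lambda_k=L$. Substituting (17) into (16) gives

$$\mathbb E\,\varphi(C_T)\ge\sum_k\lambda_kc_k.\tag{18}$$

If $\lambda_k>0$, then $c_k>0$ and $\dim W_k\ge\lambda_kc_k^{-b/i}$. By the convexity of $c\mapsto c^{-b/i}$,

$$L_X\ge\sum_k\dim W_k\ge\sum_{k:\,\lambda_k>0}\lambda_kc_k^{-b/i}\ge L\Big(\frac1L\sum_k\lambda_kc_k\Big)^{-b/i}.$$

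Therefore $\sum_k\lambda_kc_k\ge L(L/L_X)^{i/b}$. Together with (18), this proves Proposition 1 and completes the proof of Theorem 1. ∎

## VI. Conclusion

For linear keys and a vanishing fraction of revoked users, the optimal bandwidth of one-time broadcast encryption is asymptotically $\sum_{i=0}^b\alpha^{-i/b}$. Linear encryption attains it with zero error and perfect secrecy. The converse uses (1) and (2) only in Lemma 1(c). It therefore remains valid under vanishing error probability and leakage $o(L)$, with $L$ replaced by $(1-o(1))L$.

Two questions remain open. At finite $n$ our bounds differ by the factor $1-b/n$, so they do not determine the tradeoff when a constant fraction of the users is revoked. Also, the converse needs the coset structure (3), and we do not know whether nonlinearly generated keys can do better.
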